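\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{Perpendicular slides and CAT(0) metrics\\ on the Outer Space of a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyman classified the free products for which the reduced spine of Outer Space carries an
equivariant piecewise-Euclidean or piecewise-hyperbolic CAT(0) metric. We give a short proof of
this classification. In any such metric, commuting slide moves point in perpendicular directions.
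Outside the exceptional cases, this produces three mutually perpendicular directions in a
one-dimensional link, which is impossible. The argument is the same in every dimension, and it
also recovers the case of free groups.
\end{abstract}

\section{Introduction}

This paper rests on one observation: in an equivariant CAT$(0)$ metric on the spine of Outer
Space, commuting slide moves are perpendicular. We use it to reprove the classification of
Lyman~\cite{Lyman}.

Throughout, $G=A_1*\cdots*A_n*F_k$ is a nontrivial group, the $A_i$ are arbitrary nontrivial
groups, and $F_k$ is free of rank $k$. Let $\mathscr A$ be the set of conjugacy classes of the
$A_i$, and let $L=L(G,\mathscr A)$ be the reduced spine of the associated Outer
Space~\cite{CV,GLfree,Clay}. Equivariance refers to the group $\out(G,\mathscr A)$ of outer
automorphisms preserving $\mathscr A$. The classification has one positive case beyond trees.

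\begin{THM}[Lyman]\label{positive}
If $G=A_1*A_2*\mathbb Z$, then $L$ is two-dimensional and has an equivariant piecewise-Euclidean
CAT$(0)$ metric.
\end{THM}

The earlier results on spaces of this kind were negative.
\begin{enumerate}
\item Bridson~\cite{Bridson} excluded equivariant piecewise-Euclidean and piecewise-hyperbolic
CAT$(0)$ metrics on the spine for $F_k$ when $k\ge3$. In fact $\out(F_k)$ is then not a CAT$(0)$
group~\cite{Gersten,BV}.
\item Cunningham~\cite{Cunningham} excluded such metrics on a different complex,
McCullough--Miller space, for free products of at least four groups of order two.
\end{enumerate}
The main theorem of~\cite{Lyman} says that this negative behavior is the rule.

\begin{THM}[Lyman]\label{main}
The complex $L$ has an equivariant piecewise-Euclidean or piecewise-hyperbolic CAT$(0)$ metric if
and only if one of the following holds.
\begin{enumerate}
\item $\dim L\le1$. This is the case exactly when $(n,k)$ is $(1,0)$, $(2,0)$, $(3,0)$, $(1,1)$,
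$(0,1)$ or $(0,2)$.
\item $(n,k)=(2,1)$.
\end{enumerate}
\end{THM}

Our contribution is the proof of nonexistence. Two commuting slides span a quadrilateral in $L$.
Projecting to fixed sets of twists shows that each of its angles is at least $\pi/2$, so each
equals $\pi/2$. At a single vertex of $L$ we then find three mutually perpendicular directions in
a link which is a graph, and there is no room for them. We never consider the shape of an
individual simplex. The case $n=0$, which~\cite{Lyman} quotes from Bridson, reduces to the case
$k=0$ by a double cover.

The nonexistence proof in~\cite[Section 4]{Lyman} instead uses four-cycles in links to find, in
each of three configurations, a triangle with two angles of size at least $\pi/2$. We were unable
to follow it at two points. First, compatible ideal edges are two edges apart in the link of a
reduced tree, so the cycle used at that vertex has eight edges in $L$. Second, in a link of
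dimension greater than one, a short cycle need not violate the link condition. We use no result
of~\cite{Lyman}.

Several ingredients are borrowed. The metric in Theorem~\ref{positive} is Lyman's, and our
verification of it condenses the one in~\cite{Lyman}. The use of vertex groups to make angles in
a link equal also appears there. Ideal edges come from~\cite{CV,KV}, and twists and slides are
standard~\cite{Levitt,GLdef}. Playing flat pieces against a one-dimensional link is the strategy
of Brady and Crisp~\cite{BC}. The double cover is an instance of the description of fixed sets
in~\cite{KV} and~\cite[Section 8]{GLdef}; see also~\cite{BF}.

Section~\ref{complex} describes $L$, the links of its reduced vertices, and the action of twists
on them. Section~\ref{possection} proves Theorem~\ref{positive}, and Section~\ref{negsection}
proves Theorem~\ref{main}.

\section{The complex}\label{complex}

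This section collects the combinatorics we need, along with two published theorems.

\subsection{Trees and the spine}

A \emph{tree} will mean a minimal simplicial $G$-tree without inversions, up to equivariant
isomorphism, in which edge stabilizers are trivial, the nontrivial vertex stabilizers are exactly
the conjugates of the $A_i$, and vertices with trivial stabilizer have valence at least three.
(For $G=\mathbb Z$ one allows the line, and $L$ is a point.) A vertex $v$ is \emph{special} if its
stabilizer $G_v$ is nontrivial. Each conjugate of an $A_i$ fixes exactly one vertex, so all trees
have the same $G$-set of special vertices. The quotient $T/G$ of a tree $T$ is a finite graph of
rank $k$ with $n$ special vertices.

Write $U>T$, and call $U$ a \emph{blow-up} of $T$, if $T$ is obtained by collapsing a nonempty
invariant set of edges of $U$. An edge is determined by the partition it induces on the special
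vertices (on $\partial F_k$, if $n=0$). Hence the set of collapsed edges is determined by $U$ and
$T$. A tree is \emph{reduced} if it is minimal for this order. For $n\ge1$ this means that all its
vertices are special.

\begin{defn}
The complex $L$ is the order complex of the poset of trees $T$ such that every separating edge of
$T/G$ has special vertices on both sides.
\end{defn}

One reaches a reduced tree by collapsing a spanning forest of $T/G$ with one special vertex in
each component, or a spanning tree if $n=0$. So our condition says that every edge survives in
some reduced collapse, which is the definition in~\cite{Clay,Lyman}. The group
$\out(G,\mathscr A)$ acts on $L$ with finitely many orbits of simplices. It preserves the order,
so the fixed set of any subgroup is a subcomplex.

Suppose $T$ is not a point and $T/G$ has $u$ nonspecial vertices. It has $n+u+k-1$ edges, so
summing valences gives $2(n+u+k-1)\ge n+3u$, that is, $u\le n+2k-2$. Every collapse lowers $u$,
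and $u\ge1$ when $n=0$. Thus either $L$ is a point or
\begin{equation}\label{dim}
\dim L\le n+2k-2\quad(n\ge1),\qquad\qquad \dim L\le 2k-3\quad(n=0).
\end{equation}

\begin{thm}[{Guirardel--Levitt~\cite[Section 6]{GLdef}, Clay~\cite[Section 1.2]{Clay}}]
\label{contractible}
The complex $L$ is contractible.
\end{thm}

These references assume that $G$ is finitely generated. The general case is a direct limit, as
follows. For nontrivial finitely generated subgroups $A_i'\le A_i$, put
$G'=A_1'*\cdots*A_n'*F_k$. Enlarging vertex groups embeds the complex for $G'$ in $L$ as a
subcomplex closed under collapse. Every vertex of $L$ is the image of one lying in all these
subcomplexes, under an automorphism acting on each $A_i$ by a conjugation. This automorphism and
its inverse are described by finitely many elements of $G$, so they preserve the subcomplex once
the $A_i'$ are large enough. Hence every finite subcomplex of $L$ lies in a contractible one.

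\begin{thm}[{\cite[I.7.19, II.5.4, II.5.6]{BH}}]\label{linkcondition}
A connected piecewise-Euclidean or piecewise-hyperbolic complex with finitely many isometry types
of simplices is a complete geodesic space. It is CAT$(0)$ if and only if it is simply connected
and every vertex link, with its angle metric, is CAT$(1)$. A link which is a graph is CAT$(1)$ if
and only if it has no embedded cycle shorter than $2\pi$.
\end{thm}

\subsection{Links in $L$}

For the rest of this section, $n\ge1$ and $T$ is a reduced tree. A \emph{direction} at a vertex
$v$ of $T$ is an oriented edge starting at $v$. The group $G_v$ permutes these freely. A
\emph{half-edge} is an oriented edge $h$ of $T/G$, thought of as sitting at its initial vertex.
Its reverse is $\bar h$.

\begin{defn}
An \emph{ideal edge} is the $G$-orbit of a set of at least two directions at one vertex, lying
over distinct half-edges. These half-edges form its \emph{support}, which we require not to be
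closed under $h\mapsto\bar h$. Two ideal edges are \emph{compatible} if any two sets representing
them are nested or disjoint.
\end{defn}

If the supports of two ideal edges meet, then so do some representatives. Hence
\begin{equation}\label{laminar}
\text{distinct compatible ideal edges have distinct supports, which are nested or disjoint.}
\end{equation}

\begin{lem}\label{link}
The link of $T$ in $L$ is the order complex of the poset of nonempty sets of pairwise compatible
ideal edges.
\end{lem}

\begin{proof}
Since $T$ is reduced, its link is spanned by its blow-ups. Let $U>T$. The preimage of a vertex
$v$ is a subtree of $U$ whose only special vertex is $v$. The group $G_v$ freely permutes the
branches of this subtree at $v$. So each branch is finite, and the directions of $T$ attached to
it lie over distinct half-edges.

To an edge $\varepsilon$ of a branch, assign the set of directions attached on the far side of
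$\varepsilon$ from $v$. These sets are nested or disjoint. They are distinct and have at least two
elements, because nonspecial vertices have valence at least three. Conversely, an invariant family
of such sets determines a blow-up: pull the directions in each set onto the far end of a new edge,
starting with the largest sets. Collapsing new edges corresponds to discarding sets.

Finally, $\varepsilon$ cuts off a part of $U/G$ without special vertices exactly when the
half-edges attached beyond it are closed under reversal. The old edges survive in $T$, so they
impose no condition.
\end{proof}

\subsection{Twists and slides}

Attach a $K(G_v,1)$ at each vertex of $T/G$ to get a space with fundamental group $G$. Let $h$ be
a half-edge, let $d$ be a direction over it at a vertex $v$, and let $a\in G_v$. The homotopy
equivalence that sends the edge $h$ to the path $ah$, and is the identity elsewhere, defines an
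element of $\out(G,\mathscr A)$ called a \emph{twist} about $h$. These twists form a group $K_h$,
and $K_h$ commutes with $K_{h'}$ when $h\ne h'$.

The twist fixes $T$ and induces the identity on $T/G$. For each vertex $w$, it has a lift to $T$
which fixes $w$, commutes with $G_w$, and fixes every direction at $w$ not over $h$. For $w=v$,
this lift sends $gd$ to $gad$ for $g\in G_v$. An ideal edge has at most one representative
containing a given direction, so we can read off the action on ideal edges.
\begin{enumerate}
\item[(T1)] $K_h$ preserves supports, and it fixes an ideal edge if and only if $h$ is not in the
support.
\item[(T2)] $K_h$ is transitive on the ideal edges with a given support $\{h,e\}$.
\end{enumerate}

For a set $S$ of half-edges, let $N_S$ be the group generated by the $K_h$ with $h\notin S$. These
groups normalize one another. Let $\Lambda_S\subset\Link(T)$ be the subcomplex spanned by the
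blow-ups all of whose ideal edges have support contained in $S$. By~\eqref{laminar} and (T1), a
twist fixes a blow-up only if it fixes each of its ideal edges. So (T1) gives the following.

\begin{lem}\label{fixed}
The fixed set of $N_S$ in $\Link(T)$ is $\Lambda_S$. It is empty if $|S|\le1$. If $|S|=2$, it is
the discrete set of ideal edges with support $S$.\hfill\qedsymbol
\end{lem}

Take an ideal edge with support $\{h,e\}$, blow it up, and collapse the edge $e$. This
\emph{slides $h$ along $e$}: a direction over $h$ is detached and reattached at the far end of a
direction over $e$, equivariantly. We call $\{h,e\}$ the \emph{support} of the slide. The result
is a reduced tree $T'\ne T$. The group $N_{\{h,e\}}$ fixes $T'$, because it fixes the ideal edge
and every half-edge. The half-edges of $T'$ are identified with those of $T$, and a slide of $h$
along $\bar e$ takes $T'$ back to $T$.

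We say that a slide of $h$ along $e$ and a slide of $h'$ along $e'$ \emph{commute} if
\[
h\ne h'\qquad\text{and}\qquad h,h'\notin\{e,\bar e,e',\bar e'\}.
\]
Neither slide then disturbs the edge along which the other moves, so they can be performed in
either order with the same result. Note that $h'=\bar h$ is allowed.

\section{The proof of Theorem~\ref{positive}}\label{possection}

Here we define the metric and check its links. Let $(n,k)=(2,1)$. Call a vertex $T$ of $L$
\emph{minimal}, \emph{intermediate} or \emph{maximal} according as $T/G$ has zero, one or two
nonspecial vertices. Every triangle of $L$ has one vertex of each kind.

For minimal $T$, the graph $T/G$ is either a bigon or an edge with a loop at one end. Put
$\theta(T)=\pi/4$ in the first case and $\theta(T)=\pi/8$ in the second. Give an edge of $L$ length
$\cot\theta(T)$ if it joins $T$ to an intermediate vertex, length $\csc\theta(T)$ if it joins $T$
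to a maximal vertex, and length $1$ if it has no minimal vertex. This defines an equivariant
piecewise-Euclidean metric. Each triangle has angles $\theta$, $\pi/2$ and $\pi/2-\theta$ at its
minimal, intermediate and maximal vertices.

\paragraph{Maximal links.}
Equality holds in the valence count, so the special vertices of $T/G$ are leaves and the other two
are trivalent. A loop would be cut off by a separating edge. Hence $T/G$ is a bigon with edges
$p,q$ and with a pendant edge, $a$ or $b$, at each corner. Every edge can be collapsed, and so can
every pair other than $\{p,q\}$. Only the pair $\{a,b\}$ leaves a bigon. The link is therefore a
subdivision of the complete graph on $\{a,b,p,q\}$ minus the edge $pq$. The edge $ab$ has length
$\pi/2$, and the other four have length $3\pi/4$. Its three cycles have lengths $2\pi$, $2\pi$ and
$3\pi$.

\paragraph{Intermediate links.}
Every edge of the link joins a minimal vertex to a maximal one and has length $\pi/2$. So every
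cycle has at least four edges and length at least $2\pi$.

\paragraph{Minimal links.}
By Lemma~\ref{link}, the link subdivides the graph $\Gamma$ whose vertices are the ideal edges and
whose edges are the compatible pairs. Each edge of $\Gamma$ has length $2\theta$.

If $T/G$ is a bigon, there are two possible supports, so $\Gamma$ is bipartite
by~\eqref{laminar}. Its cycles have at least four edges, each of length $\pi/2$.

Otherwise, let $h,e,\bar e$ be the half-edges at the base of the loop $e$, and fix a direction $d$
over $h$. Each ideal edge has a unique representative $\{d,x\}$, $\{d,y\}$ or $\{d,x,y\}$, with $x$
over $e$ and $y$ over $\bar e$. Two ideal edges are compatible exactly when these representatives
are nested. So $\Gamma$ is the barycentric subdivision of the complete bipartite graph on the
$x$'s and the $y$'s. Its cycles have at least eight edges, each of length $\pi/4$.

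\paragraph{$L$ is CAT(0).}
No link has a cycle shorter than $2\pi$, so Theorems~\ref{contractible} and~\ref{linkcondition}
complete the proof.\hfill\qedsymbol

\section{The proof of Theorem~\ref{main}}\label{negsection}

For the six pairs in item~1 of Theorem~\ref{main}, $L$ is a point or a simplicial tree,
by~\eqref{dim} and Theorem~\ref{contractible}. Unit edge lengths make it CAT$(0)$. The pair
$(2,1)$ is Theorem~\ref{positive}. The remaining pairs are
\[
\text{(i) } n\ge1,\ n+k\ge4;\qquad\text{(ii) } n\ge1,\ k\ge2;\qquad\text{(iii) } n=0,\ k\ge3.
\]
We show that none of them admits a metric as in the theorem. It follows that $L$ is not a tree in
these cases, which also gives the assertion about dimension.

Suppose, then, that $L$ has such a metric. The fixed set of any subgroup of $\out(G,\mathscr A)$
is a convex subcomplex, and so is itself a CAT$(0)$ complex. We use three standard facts
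from~\cite{BH}.
\begin{enumerate}
\item[(G1)] A point $x$ outside a nonempty closed convex set $C$ has a unique nearest point $z$ in
$C$, and $\angle_z(x,y)\ge\pi/2$ for all $y\in C-\{z\}$ (II.2.4).
\item[(G2)] The angles of a geodesic quadrilateral sum to at most $2\pi$. (Cut along a diagonal
and apply I.1.14 and II.1.7.)
\item[(G3)] A geodesic leaving a vertex determines a point of the link. The angle between two such
geodesics is the smaller of $\pi$ and the distance between these points (from I.7.16).
\end{enumerate}

\subsection{Commuting slides are perpendicular}

\begin{lem}\label{perp}
Let $n\ge1$, and let $T_1$ and $T_2$ be obtained from a reduced tree $T$ by slides with supports
$S_1\ne S_2$. Then $\angle_T(T_1,T_2)\ge\pi/2$. Equality holds if the slides commute.
\end{lem}

\begin{proof}
The set $C=\Fix(N_{S_2})$ contains $T$ and $T_2$. Let $z$ be the point of $C$ nearest to $T_1$.
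The group $N_{S_1}$ fixes $T_1$, and it preserves $C$ because it normalizes $N_{S_2}$. Hence it
fixes $z$. The geodesic $[T,z]$ is therefore fixed by
$\langle N_{S_1},N_{S_2}\rangle=N_{S_1\cap S_2}$. Since $|S_1\cap S_2|\le1$, this group fixes no
point of $\Link(T)$, by Lemma~\ref{fixed}. So $z=T$, and (G1) gives the inequality.

Now suppose the slides commute, and let $T_{12}$ be the result of performing both. Consider the
quadrilateral $T,T_1,T_{12},T_2$. At each corner, the two neighboring corners are reached by a
slide of $h$ along $e$ or $\bar e$ and a slide of $h'$ along $e'$ or $\bar e'$. These have
different supports, since only the first contains $h$. By the first paragraph, all four angles are
at least $\pi/2$. By (G2), they all equal $\pi/2$.
\end{proof}

\subsection{Three perpendicular directions}

We now treat cases (i) and (ii) together. Let $T$ be the reduced tree whose quotient has a central
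vertex with group $A_1$, carrying $n-1$ pendant edges and $k$ loops. We choose three supports
$S_1,S_2,S_3$ at the center, any two of which support commuting slides.

In case (i) there are at least three edges. Take half-edges $a,b,c$ at the center on three
different edges, and put
\[
S_1=\{a,b\},\qquad S_2=\{b,c\},\qquad S_3=\{c,a\}.
\]
Any two of these share a half-edge, along which we slide the other two.

In case (ii), take two loops $p$ and $q$, and put
\[
S_1=\{p,q\},\qquad S_2=\{p,\bar q\},\qquad S_3=\{\bar p,\bar q\}.
\]
For $S_1$ and $S_2$, slide $q$ and $\bar q$ along $p$. For $S_2$ and $S_3$, slide $p$ and $\bar p$
along $\bar q$. For $S_1$ and $S_3$, slide $q$ along $p$ and $\bar q$ along $\bar p$.

\paragraph{The link is a graph.}
Let $S=S_1\cup S_2\cup S_3$. Either $S$ has three elements, or it has four and is closed under
reversal, and so is not itself a support. In both cases, no three distinct supports contained in
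$S$ are pairwise nested or disjoint. By~\eqref{laminar}, $\Lambda_S$ is a graph. By
Lemma~\ref{fixed}, it is the link of $T$ in the CAT$(0)$ complex $\Fix(N_S)$. So $\Lambda_S$ has
no embedded cycle shorter than $2\pi$.

\paragraph{The distances are $\pi/2$.}
If $T'$ is obtained from $T$ by a slide with support $S_i$, then $N_{S_i}$ fixes the geodesic
$[T,T']$. This geodesic therefore leaves $T$ through a point of $\Lambda_{S_i}$. For $i\ne j$,
Lemma~\ref{perp} and (G3), applied in $\Fix(N_S)$, now give a point of $\Lambda_{S_i}$ and a point
of $\Lambda_{S_j}$ at distance $\pi/2$ in $\Lambda_S$.

Twists about the half-edge in $S_i-S_j$ are transitive on $\Lambda_{S_i}$ and trivial on
$\Lambda_{S_j}$, by (T1) and (T2). The same holds with $i$ and $j$ exchanged. Since twists act on
$\Lambda_S$ by isometries, \emph{every} point of $\Lambda_{S_i}$ is at distance $\pi/2$ from
\emph{every} point of $\Lambda_{S_j}$.

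\paragraph{The contradiction.}
Choose $\xi_i\in\Lambda_{S_i}$ for $i=1,2,3$. The three geodesics joining these points in
$\Lambda_S$ are unique. Their total length is $3\pi/2$, so their union contains no cycle. It is
therefore a tripod, whose center $m$ is the midpoint of each of the three geodesics.

Thus any two of the $\xi_i$ determine $m$, and changing the third does not move it. Changing the
$\xi_i$ one at a time, we see that $m$ is independent of all three choices. Every twist preserves
each $\Lambda_{S_i}$, so every twist fixes $m$. This contradicts Lemma~\ref{fixed} for the empty
set of half-edges, and rules out cases (i) and (ii).

\subsection{Free groups}

For case (iii), let $W=\langle s_0\rangle*\cdots*\langle s_k\rangle$ with each $s_i$ of order two,
and let $L(W)$ be the complex for this decomposition. Identify $F_k$ with the unique torsion-free
subgroup of index two in $W$, which has basis $s_0s_1,\dots,s_0s_k$. Conjugation by $s_0$ inverts
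each basis element. Let $\iota\in\out(F_k)$ be its outer class.

\begin{lem}\label{cover}
Restricting actions to $F_k$, and forgetting vertices of valence two, identifies $L(W)$ with
$\Fix(\iota)\subset L(F_k)$.
\end{lem}

\begin{proof}
Let $T$ be a vertex of $L(W)$. Then $F_k$ acts freely and minimally on $T$, and $T/F_k$ is a
double cover of the finite tree $T/W$, branched over the special vertices. These include all the
leaves, so every edge of $T/W$ lies on an arc between special vertices. Hence every edge of
$T/F_k$ lies on a circle. So $T$ gives a vertex of $L(F_k)$, and it is fixed by $\iota$.

Conversely, let $T$ be a vertex of $L(F_k)$ fixed by $\iota$. Since $T$ has no nontrivial
$F_k$-equivariant automorphism, the action extends uniquely to $W$. Elements of $W-F_k$ act as $-1$
on $H_1(T/F_k)$, and every edge of $T/F_k$ has nonzero coefficient in some cycle. So no such
element fixes an oriented edge of $T$. After we subdivide the inverted edges, edge stabilizers are
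trivial, and the nontrivial vertex stabilizers are the subgroups of order two, that is, the
conjugates of the $\langle s_i\rangle$. The quotient is a finite tree with special leaves, so we
have a vertex of $L(W)$.

The two constructions are mutually inverse. They respect the order, because the set of edges
collapsed between two $\iota$-fixed trees is unique, and hence $W$-invariant.
\end{proof}

Every automorphism of $W$ preserves $F_k$. An equivariant metric on $L(F_k)$ as in the theorem
would therefore restrict to an $\out(W)$-equivariant one on the convex subcomplex $L(W)$. As $W$
has $k+1\ge4$ factors, case (i) forbids this. This proves Theorem~\ref{main}.\hfill\qedsymbol

\begin{rem}
Lyman notes that metrics mixing Euclidean and hyperbolic simplices can be excluded too. Our proof
covers these as well. Such a metric has finitely many shapes and is complete. For every
$\epsilon>0$, the exponential maps of the simplices at a vertex make a small ball about it
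$(1+\epsilon)$-bi-Lipschitz to a ball in the Euclidean cone on the link. So (G3) holds. If the
metric is CAT$(0)$, then so is that cone, being a limit of rescalings, and the link is CAT$(1)$.
The same applies in each fixed subcomplex, and nothing else about the simplices was used.
\end{rem}

\end{document}
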